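\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\I}{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Density results for sub-Laplacians]{Density of products of solutions to sub-Laplace equations and inverse problems with local data}
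\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the linearized Calder\'on problem with local data, for potentials and for scalar conductivities, on real-analytic sub-Riemannian manifolds of rank at least two. Products of two solutions of the sub-Laplace equation, with Dirichlet data supported in an arbitrarily small part of the boundary, span a dense subspace of $L^p$ for every $1\le p<\infty$. The step is arbitrary, analytic potentials are allowed, and the boundary needs no regularity. As an application, we recover the bounded measurable Taylor coefficients of an anisotropic quasilinear subelliptic equation from its local Dirichlet-to-Neumann map. Injectivity of the linearized problem was known for elliptic operators and, with full data and zero background potential, on the Heisenberg groups.
\end{abstract}

\maketitle

\section{Introduction and the main results}

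Let $M$ be a connected real-analytic manifold of dimension $n\ge2$ with a positive analytic density $\mu$. All integrals and transposes are taken with respect to $\mu$. Let $X_1,\dots,X_m$ be real vector fields on $M$ with analytic coefficients, not necessarily linearly independent, which satisfy the following conditions.

\begin{assumption}\label{A1}
At every point of $M$,
\begin{enumerate}
\item the $X_j$ and their iterated brackets span the tangent space;
\item the $X_j$ themselves span a space of dimension at least two.
\end{enumerate}
\end{assumption}

The horizontal gradient and the sub-Laplacian are
\[
Xu=(X_1u,\dots,X_mu),\qquad L=\sum_{j=1}^mX_j^*X_j .
\]
The dot product in $\Cb^m$ is always bilinear. We fix a connected open set $\Omega\Subset M$, and a connected open set $U\subset M$ which meets both $\Omega$ and $M\setminus\overline\Omega$. Measurements are made on $\Gamma=U\cap\p\Omega$. If $\Omega$ is a smooth domain, every nonempty open subset of $\p\Omega$ contains such a set $\Gamma$. However, we assume no regularity of $\p\Omega$.

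A model case is the Heisenberg group $M=\R^3$, with $X_1=\p_x-\frac y2\p_t$ and $X_2=\p_y+\frac x2\p_t$. Suppose that an integrable function is orthogonal to $u_1u_2$ whenever $(X_1^2+X_2^2)u_j=0$ in $\Omega$ and $u_j=0$ on $\p\Omega\setminus\Gamma$. We show that this function is zero, however small $\Gamma$ is.

For the general statement, put $N=\Omega\cup U$ and $\|u\|_H^2=\|u\|^2_{L^2(\Omega)}+\|Xu\|^2_{L^2(\Omega)}$. Let $H$ and $H_0$ be the closures in this norm of $C_c^\infty(N)|_\Omega$ and $C_c^\infty(\Omega)$. We omit the restriction to $\Omega$ from the notation. A potential $V\in L^\infty(\Omega)$ is \emph{admissible} if $(L+V)u=0$ has no nonzero solution in $H_0$. Every $V\ge0$ is admissible, by Lemma~\ref{linear}. Define
\[
\Ec_\Gamma(V)=\{u\in C_c^\infty(U)+H_0:\ (L+V)u=0\text{ in }\Omega\}.
\]
For admissible $V$ these functions are bounded, again by Lemma~\ref{linear}. By an analytic potential we mean a complex-valued real-analytic function on $M$.

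\begin{theorem}\label{T1}
Let $V_1,V_2$ be admissible analytic potentials and let $q\in L^1(\Omega)$. If
\[
\int_\Omega q\,u_1u_2=0\qquad\text{for all }u_j\in\Ec_\Gamma(V_j),
\]
then $q=0$. In particular, the products $u_1u_2$ span a dense subspace of $L^p(\Omega)$ for $1\le p<\infty$.
\end{theorem}

\begin{theorem}\label{T2}
Let $V_1,V_2$ be as above, let $V_0$ be any analytic potential, and let $\sigma\in L^\infty(\Omega)$. If
\[
\int_\Omega\sigma\,(Xu_1\cdot Xu_2+V_0u_1u_2)=0\qquad\text{for all }u_j\in\Ec_\Gamma(V_j),
\]
then $\sigma=0$.
\end{theorem}

When $V_1=V_2=V$ and $q$ is bounded, the first integral is the derivative at $s=0$ of the local Dirichlet-to-Neumann (DN) form of $L+V+sq$. When $V_0=V_1=V_2=0$, the second is the corresponding derivative for $\sum X_j^*(1+s\sigma)X_j$. So both linearized Calder\'on problems have unique solutions.

Questions of this kind begin with Calder\'on \cite{Cal}, who treated the Euclidean Laplacian with data on the whole boundary. Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU} proved the Euclidean result with local data, and Krupchyk and Uhlmann \cite{KU} proved its analogue for gradients. Analytic elliptic backgrounds were studied by Sj\"ostrand and Uhlmann \cite{SjU} and by Busch, Liimatainen and Uhlmann \cite{BLU}. Building on \cite{OAI}, C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} proved density with local data on all compact connected smooth Riemannian manifolds with boundary; see also \cite{FK}. All of these results concern elliptic operators.

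The closest work in the subelliptic case is due to Dairbekov \cite{Dai}. For the DN map of a bounded domain in a Heisenberg group, he proves that the linearization at the zero potential is injective. He also obtains an analogue for conductivities, and uniqueness for several special classes of coefficients.

With three or more solutions one can also detect tensor fields. Let $\Pi(x)$ be the orthogonal projection of $\R^m$ onto $\{X\varphi(x):\varphi\in C^\infty(M;\R)\}$. A symmetric $m\times m$ matrix function $A$ is called \emph{horizontal} if $A=\Pi A\Pi$. This is only a normalization, since $AXu\cdot Xv$ depends on $\Pi A\Pi$ alone. If the $X_j$ are independent, then $\Pi=I$.

\begin{theorem}\label{T3}
Let $V$ be an admissible analytic potential and let $k\ge2$. Let $A$ be a bounded measurable horizontal matrix function on $\Omega$, and let $b\in L^\infty(\Omega)$. If
\begin{equation}\label{tensor}
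\int_\Omega\big(AXv_0\cdot X(v_1\cdots v_k)+b\,v_0v_1\cdots v_k\big)=0\qquad\text{for all }v_i\in\Ec_\Gamma(V),
\end{equation}
then $A=0$ and $b=0$.
\end{theorem}

For $k=1$ this fails already for the Euclidean Laplacian, because of the invariance under changes of variables.

Theorem~\ref{T1} also gives information about backgrounds which are not analytic.

\begin{corollary}\label{generic}
There is a residual subset of $C^\infty(M;\R)$ whose elements $V$ are admissible and have the following property: products of two elements of $\Ec_\Gamma(V)$ span a dense subspace of $L^1(\Omega)$.
\end{corollary}

\begin{remark}
Assumption~\ref{A1} covers every analytic bracket-generating subbundle of $TM$ with an analytic metric, and in particular all Carnot groups of dimension at least two. Such a bundle has rank at least two, since line fields are integrable. By Grauert's embedding theorem \cite{Gra} it is spanned by finitely many analytic sections $Z_j$. One takes $X_j=S^{-1/2}Z_j$, where $S=\sum_j\langle\cdot,Z_j\rangle Z_j$.
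\end{remark}

\subsection{An application to inverse problems}
Consider the Dirichlet problem
\begin{equation}\label{NL}
\sum_{i,j=1}^mX_i^*\big(\gamma_{ij}(x,u)X_ju\big)+a(x,u)=0\quad\text{in }\Omega,\qquad u-f\in H_0 .
\end{equation}
Here all functions are real-valued.

\begin{assumption}\label{A2}
The coefficients $\gamma(x,z)$ and $a(x,z)$ satisfy:
\begin{enumerate}
\item they are measurable in $x$ and smooth in $z$, and each $z$-derivative is bounded on $\Omega\times[-1,1]$;
\item $\gamma(\cdot,z)-I$ is symmetric and horizontal, $\gamma(x,0)=I$ and $a(x,0)=0$;
\item $\p_za(\cdot,0)$ is the restriction of an analytic potential $V$, and $V\ge0$ in $\Omega$.
\end{enumerate}
\end{assumption}

For $f\in C_c^\infty(U)$ with $\sup|f|$ small, \eqref{NL} has a unique small solution $u$ (Lemma~\ref{nonlinear}). Put
\[
\Nc(u;\phi)=\int_\Omega\big(\gamma(x,u)Xu\cdot X\phi+a(x,u)\phi\big).
\]
The local DN map is defined by
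\[
\langle\Lambda^\Gamma_{\gamma,a}(f),g\rangle=\Nc(u;g),\qquad g\in C_c^\infty(U).
\]

\begin{theorem}\label{T4}
Let $(\gamma,a)$ and $(\wt\gamma,\wt a)$ satisfy Assumption~\ref{A2}. Suppose that $\Lambda^\Gamma_{\gamma,a}(f)=\Lambda^\Gamma_{\wt\gamma,\wt a}(f)$ for all real $f\in C_c^\infty(U)$ with $\sup|f|$ sufficiently small. Then
\[
\p_z^k\gamma(\cdot,0)=\p_z^k\wt\gamma(\cdot,0),\qquad\p_z^ka(\cdot,0)=\p_z^k\wt a(\cdot,0)
\]
almost everywhere in $\Omega$, for every $k\ge0$. If the coefficients are analytic in $z$, then $\gamma=\wt\gamma$ and $a=\wt a$.
\end{theorem}

For elliptic equations, anisotropic conductivities depending on the solution were studied by Sun and Uhlmann \cite{SuU}. The use of higher order linearizations comes from \cite{KLU,FO,LLLS}, and it was combined with density theorems for local data in \cite{KU}, among other works.

\subsection*{Novelty of the article}
Compared with the linearized results of \cite{Dai}, Theorems~\ref{T1} and~\ref{T2} use only a small part of the boundary, allow background potentials, and require no group structure or bound on the step. Compared with \cite{BLU,CFKU}, they dispense with ellipticity. We know of no earlier result like Theorem~\ref{T4} for subelliptic equations.

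The loss of ellipticity matters. Bahouri \cite{Bah} showed that adding a smooth potential to a sub-Laplacian can destroy unique continuation, so the usual Carleman estimates are not available. Solutions also need not be analytic, or smooth up to a smooth boundary.

Our main tool is Lemma~\ref{two}. It gives a function $W(x,y)$ which solves one equation in $x$ and the other in $y$, up to exponentially small errors, and whose restriction to the diagonal is \emph{exactly} a prescribed exponential. The local problem then reduces to a Laplace transform in one variable. The lemma needs only one noncharacteristic direction, and a theorem of Bony \cite{Bon} supplies such a direction wherever it is required.

Several ingredients come from earlier work. The passage from local to global by Runge approximation goes back to \cite{DKSU}, and analytic WKB solutions are used for the elliptic problem in \cite{SjU,BLU}. Kernels solving an equation in each variable are central to \cite{OAI,CFKU}, where they are obtained by continuation of Green functions. Our final Phragm\'en--Lindel\"of step is as in \cite[Section 2.3]{FK}. In Theorem~\ref{T3} we use density of pairs to turn a multilinear identity into an equation for a single solution, as Agrawal, Bhattacharyya and Kumar do for biharmonic functions in \cite[Lemma 3.1]{ABK}.

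We make no claim about uniqueness for two arbitrary non-analytic linear potentials. We also do not treat structures whose rank drops to one, such as the Grushin plane.

\subsection*{Outline of the article}
Section~\ref{S2} deals with the forward problems, unique continuation and jets of solutions. In Subsection~\ref{S31} the density theorems are reduced to Proposition~\ref{main}. This proposition is proved locally in Subsection~\ref{S32} and globally in Subsection~\ref{S33}. Section~\ref{S4} contains the proof of Theorem~\ref{T4}.

\section{Preliminaries}\label{S2}

We use two results of H\"ormander \cite{H67}. First, $L+V$ is hypoelliptic when $V$ is smooth. Second, there is $s>0$ such that the Sobolev norm of order $s$ satisfies $\|u\|_{W^{s,2}}\le C\|u\|_H$ for $u\in C_c^\infty(\Omega)$. Hence $H_0$ embeds compactly in $L^2(\Omega)$, and continuously in $L^p(\Omega)$ for some $p>2$.

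If $u\in H_0$ and $Xu=0$, then the extension of $u$ by zero is annihilated by the $X_j$ and their brackets. It is therefore constant on $M$, and so it is zero. By compactness,
\begin{equation}\label{Sob}
\|u\|_H+\|u\|_{L^p}\le C\|Xu\|_{L^2},\qquad u\in H_0 .
\end{equation}

Every $u\in H\cap L^\infty$ is the limit, in $H$ and almost everywhere, of a uniformly bounded sequence in $C_c^\infty(N)$. To see this, compose an approximating sequence with a smooth truncation. If $u\in f+H_0$ with $f\in C_c^\infty(N)$, the sequence can be taken in $f+C_c^\infty(\Omega)$. It follows that $H\cap L^\infty$ is an algebra in which the Leibniz rule holds, and that
\begin{equation}\label{trace}
u_i\in(f_i+H_0)\cap L^\infty\quad\Longrightarrow\quad u_1u_2\in f_1f_2+H_0 .
\end{equation}

\subsection{Well-posedness of the Dirichlet problems}
Write
\[
\Qc_V(u,v)=\int_\Omega(Xu\cdot Xv+Vuv),\qquad
\Dc=\{u\in H\cap L^\infty(\Omega):Lu\in L^\infty(\Omega)\}.
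\]
The norm of $\Dc$ is $\|u\|_H+\|u\|_\infty+\|Lu\|_\infty$.

\begin{lemma}\label{linear}
Every bounded $V\ge0$ is admissible. If $V$ is admissible, then $L+V$ has a bounded Dirichlet inverse $G:L^2(\Omega)\to H_0$, which maps $L^\infty(\Omega)$ boundedly into $\Dc$. Moreover,
\begin{equation}\label{param}
\Ec_\Gamma(V)=\{\varphi-G(L+V)\varphi:\varphi\in C_c^\infty(N)\}\subset\Dc .
\end{equation}
\end{lemma}

\begin{proof}
The first statement follows from \eqref{Sob}, and the existence of $G$ from the Fredholm alternative.

The form $\Qc_0$ on $H_0$ is a Dirichlet form. So $J=(L+1)^{-1}$ preserves positivity and is a contraction on $L^\infty$. The Sobolev inequality \eqref{Sob} implies $\|e^{-tL}\|_{L^2\to L^\infty}\le Ct^{-\nu}$ for some $\nu>0$ \cite[Theorem 2.4.2]{Dav}. Therefore $J^l:L^2\to L^\infty$ is bounded for large $l$. If $u=Gg$ with $g\in L^\infty$, then $u=J(g+(1-V)u)$, so $|u|\le\|g\|_\infty+CJ|u|$. Iteration gives
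\[
|u|\le C_l\|g\|_\infty+C^lJ^l|u|\le C'\|g\|_\infty .
\]
Since $Lu=g-Vu$, this is the required bound in $\Dc$. Finally, \eqref{param} follows from $C_c^\infty(N)=C_c^\infty(U)+C_c^\infty(\Omega)$.
\end{proof}

\begin{lemma}\label{nonlinear}
Under Assumption~\ref{A2} there is $\ve_0>0$ with the following properties.
\begin{enumerate}
\item If $f\in C_c^\infty(U)$ and $\sup|f|\le\ve_0$, then \eqref{NL} has exactly one solution with $|u|\le2\ve_0$. It satisfies $|u|\le2\sup|f|$ and $\|u\|_H\le C(\|f\|_H+\sup|f|)$.
\item Let $u$ solve \eqref{NL}, let $w\in H_0$, and suppose that $|u|,|u-w|\le\ve\le2\ve_0$. Then
\begin{equation}\label{diff}
|\Nc(u;\phi)-\Nc(u-w;\phi)-\Qc_V(w,\phi)|\le C\ve\|w\|_H\|\phi\|_H,\qquad\phi\in H .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\ve_0$ so small that $\frac12I\le\gamma\le2I$ for $|z|\le2\ve_0$. The constants below do not grow when $\ve_0$ decreases.

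We begin with (2). Testing the equation with $u\varphi^2$, where $\varphi\in C_c^\infty(\Omega)$ is real, gives
\[
\tfrac12\int\varphi^2|Xu|^2\le4\ve\int|\varphi||Xu||X\varphi|+C\ve^2\int\varphi^2 .
\]
By the Cauchy--Schwarz inequality and Fatou's lemma, $\|wXu\|_{L^2}\le C\ve\|w\|_H$. With $u'=u-w$ we have
\[
\gamma(u)Xu-\gamma(u')Xu'-Xw=(\gamma(u')-I)Xw+(\gamma(u)-\gamma(u'))Xu,
\]
and $|a(u)-a(u')-Vw|\le C\ve|w|$. These facts give \eqref{diff}.

If $u$ and $u-w$ are two small solutions, take $\phi=w$ in \eqref{diff}. Then \eqref{Sob} gives $w=0$, provided $\ve_0$ is small.

For existence, put $\beta=\sup|f|$. Given a measurable $v$ with $|v|\le2\beta$, let $u\in f+H_0$ solve the linear equation
\[
\sum X_i^*(\gamma_{ij}(x,v)X_ju)+Vu=g,\qquad g=Vv-a(x,v).
\]
Here $\|g\|_\infty\le C\beta^2$, so $\|u\|_H\le C(\|f\|_H+\beta)$. For $s\ge\beta$ we can test with $(u-s)_+\in H_0$. Writing $\theta(s)=\mu(\{u>s\})$ and using \eqref{Sob}, we find
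\[
\theta(s')\le\Big(\frac{C\|g\|_\infty}{s'-s}\Big)^p\theta(s)^{p-1},\qquad s'>s\ge\beta .
\]
Since $p-1>1$, Stampacchia's iteration \cite[Lemme 4.1]{St} gives $u\le\beta+C\|g\|_\infty$. The same bound holds for $-u$. Thus $|u|\le2\beta$ if $\ve_0$ is small.

The map $v\mapsto u$ therefore preserves the closed convex set $\{|v|\le2\beta\}\subset L^2$, and its image is relatively compact. It is continuous, as one sees by passing to the limit in the equation along subsequences converging almost everywhere. Schauder's theorem gives a fixed point.
\end{proof}

\subsection{Exterior normals and unique continuation}
Let $K$ be a closed subset of an open set $O\subset M$. A nonzero covector $d\rho(x_0)$ at $x_0\in K$ is an \emph{exterior normal} of $K$ if $\rho$ is smooth and real, and $\rho|_K$ has a local maximum at $x_0$. It is \emph{noncharacteristic} if $X\rho(x_0)\ne0$. The next lemma is due to Bony \cite{Bon}.

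\begin{lemma}\label{Bony}
Let $O\subset M$ be open and connected.
\begin{enumerate}
\item Every nonempty closed proper subset of $O$ has a noncharacteristic exterior normal.
\item Let $V$ be analytic. A distribution solution of $(L+V)u=0$ in $O$ which vanishes on a nonempty open set vanishes in $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed set is invariant under the local flow of any smooth vector field annihilated by all its exterior normals \cite[Th\'eor\`eme 2.1]{Bon}. By the Chow--Rashevskii theorem, the only nonempty subset of $O$ invariant under the flows of all the $X_j$ is $O$. This proves (1). Holmgren's theorem \cite[Theorem 8.6.5]{H1} says that every exterior normal of $\supp u$ is characteristic, so (2) follows.
\end{proof}

\subsection{Jets of solutions}

\begin{lemma}\label{jets}
Let $V$ be admissible and analytic, let $P=L+V$, and let $x\in\Omega$. The $2$-jets at $x$ of the elements of $\Ec_\Gamma(V)$ fill the hyperplane defined by $Pu(x)=0$. In particular, some $u\in\Ec_\Gamma(V)$ has $u(x)\neq0$.
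\end{lemma}

\begin{proof}
Let $T$ be a distribution of order at most two, supported at $x$, which annihilates $\Ec_\Gamma(V)$. By hypoellipticity and the closed graph theorem, $G:C_c^\infty(N)\to C^\infty(\Omega)$ is continuous. So $\ell(\varphi)=T(G\varphi)$ is a distribution on $N$, and it vanishes on $N\setminus\overline\Omega$. Since $P$ is its own transpose, \eqref{param} gives $P\ell=T$.

The set $N\setminus\{x\}$ is connected, so Lemma~\ref{Bony} shows that $\ell$ is supported at $x$. The principal symbol of $P$ at $x$ is a nonzero polynomial. Hence, if $\ell\neq0$, the order of $P\ell$ exceeds that of $\ell$ by two. Thus $\ell=c\delta_x$ and $T(u)=cPu(x)$.
\end{proof}

\section{Proofs of the density theorems}\label{S3}

In this section $V_1,V_2$ are admissible analytic potentials. We write $P_j=L+V_j$ and $\Ec_j=\Ec_\Gamma(V_j)$, and $G_j$ denotes the Dirichlet inverse of $P_j$.

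\subsection{Reduction to a statement about distributions}\label{S31}
Let $F$ be a distribution on $N$ which vanishes on $N\setminus\overline\Omega$. Its \emph{outer set} $E$ is the union of those components of $N\setminus\supp F$ which meet $N\setminus\overline\Omega$. This set is open and nonempty, and
\begin{equation}\label{bdry}
N\cap\p E\subset\supp F .
\end{equation}

\begin{proposition}\label{main}
Let $F$ and $E$ be as above, and let $B$ be a bounded bilinear form on $\Dc$. Suppose that
\begin{enumerate}
\item[(a)] $B(\varphi_1,\varphi_2)=\langle F,\varphi_1\varphi_2\rangle$ for $\varphi_j\in C_c^\infty(N)$;
\item[(b)] $B(\varphi,v)=B(v,\varphi)=0$ for $\varphi\in C_c^\infty(E)$ and $v\in\Dc$;
\item[(c)] $B(u_1,u_2)=0$ for $u_j\in\Ec_j$.
\end{enumerate}
Then $E=N$, that is, $F=0$.
\end{proposition}

We first deduce the density theorems. The coefficients $q$ and $\sigma$ are extended by zero outside $\Omega$.

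\begin{proof}[Proof of Theorem~\ref{T1}]
Apply Proposition~\ref{main} with $B(u,v)=\int_\Omega quv$ and $F=q$. The density statement follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Set
\[
B(u,v)=\int_\Omega\sigma\Big(Xu\cdot Xv+V_0uv-\tfrac12vP_1u-\tfrac12uP_2v\Big).
\]
This form is bounded on $\Dc$ and satisfies (c). The identity $L(uv)=uLv+vLu-2Xu\cdot Xv$ gives (a) with
\[
F=-\tfrac12(L+V_1+V_2-2V_0)\sigma .
\]
Lemma~\ref{Bony}, applied on each component of $E$, shows that $\sigma=0$ in $E$. So (b) holds. Proposition~\ref{main} gives $E=N$, and hence $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Put $P=L+V$ and $\Ac=\sum X_i^*A_{ij}X_j+b$. The operator $\Ac$ maps smooth functions on $\Omega$ to distributions, and it equals its transpose.

\textbf{Step 1:} We show that $\Ac v_0=0$ in $\Omega$ for all $v_0\in\Ec_\Gamma(V)$. Fix $v_0,v\in\Ec_\Gamma(V)$, and define on $H\cap L^\infty$ the bounded functional
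\[
\lambda(\phi)=\int_\Omega\big(AXv_0\cdot X(v^{k-2}\phi)+bv_0v^{k-2}\phi\big).
\]
Let $B(u_1,u_2)=\lambda(u_1u_2)$, and let $F$ be the restriction of $\lambda$ to $C_c^\infty(N)$. Then (a) and (c) hold with $V_1=V_2=V$. For (b), approximate $u\in\Dc$ by a uniformly bounded sequence $\varphi_l\in C_c^\infty(N)$ as in Section~\ref{S2}. If $\varphi\in C_c^\infty(E)$, dominated convergence gives $\lambda(\varphi u)=\lim\langle F,\varphi\varphi_l\rangle=0$.

Thus $F=0$. In $\Omega$ this says $v^{k-2}\Ac v_0=0$. By Lemma~\ref{jets} we can choose $v$ nonzero at any given point, so $\Ac v_0=0$.

\textbf{Step 2:} We show that $\Ac=\rho P$ for a constant $\rho$. Fix $x\in\Omega$. By Lemma~\ref{jets} there are $w_1,\dots,w_d\in\Ec_\Gamma(V)$, and a smooth $w_0$ with $Pw_0(x)\ne0$, whose $2$-jets together form a basis of the space of $2$-jets at every point near $x$. Near $x$ define the distribution $\rho=(\Ac w_0)/(Pw_0)$.

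In coordinates, $\Ac-\rho P=\sum_{|\alpha|\le2}c_\alpha\p^\alpha$ with distributions $c_\alpha$. This operator annihilates $w_0,\dots,w_d$. The smooth matrix $(\p^\alpha w_l)$ is invertible, so all the $c_\alpha$ vanish and $\Ac=\rho P$. Taking transposes, we obtain
\[
0=P(\rho\varphi)-\rho P\varphi=\varphi L\rho-2X\rho\cdot X\varphi
\]
for all smooth $\varphi$. The choice $\varphi=1$ gives $L\rho=0$, so $\rho$ is smooth. The choice $\varphi=\overline\rho$ then gives $X\rho=0$, so $\rho$ is constant near $x$. The local constants agree on overlaps, and $\Omega$ is connected. Comparing coefficients, we get $A=\rho\Pi$ and $b=\rho V$ in $\Omega$.

\textbf{Step 3:} Suppose that $\rho\ne0$. Then \eqref{tensor} reads $\Qc_V(v_0,v_1\cdots v_k)=0$. Let $v_1$ have Dirichlet data $f\in C_c^\infty(U)$. Choose $v_2,\dots,v_k$ with data equal to one on $\supp f$. By \eqref{trace}, $v_1\cdots v_k-v_1\in H_0$. So $\Qc_V(v_0,v_1)=0$ for all $v_0,v_1\in\Ec_\Gamma(V)$. This contradicts Theorem~\ref{T2} with $\sigma=1$ and $V_0=V_1=V_2=V$. Hence $\rho=0$.
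\end{proof}

\begin{proof}[Proof of Corollary~\ref{generic}]
The admissible potentials form an open subset of $C^\infty(M;\R)$. It is dense, because the Dirichlet spectrum of $L+V$ is discrete. Choose a dense sequence $(g_i)$ in $L^1(\Omega)$. Let $O_{il}$ be the set of admissible $V$ for which $g_i$ lies at distance less than $1/l$ from the span of the products.

The solution with given Dirichlet data depends continuously on $V$ in $L^2(\Omega)$, so $O_{il}$ is open. By Theorem~\ref{T1} it contains all admissible real analytic potentials. Analytic functions are dense in $C^\infty(M;\R)$, by \cite{Gra} and polynomial approximation. So each $O_{il}$ is dense, and $\bigcap_{i,l}O_{il}$ is the required set.
\end{proof}

\subsection{A local version of Proposition~\ref{main}}\label{S32}
Throughout this subsection the hypotheses of Proposition~\ref{main} are in force, and $K=N\setminus E$. We first enlarge the class of functions allowed in (c).

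\begin{lemma}\label{Runge}
We have $B(u_1,u_2)=0$ whenever $u_j\in\Ec_j+G_jC_c^\infty(E)$.
\end{lemma}

\begin{proof}
Let $v\in\Dc$ satisfy $B(u,v)=0$ for all $u\in\Ec_1$. Then $\ell(\varphi)=B(G_1\varphi,v)$ is a distribution on $N$ which vanishes on $N\setminus\overline\Omega$. For $\varphi\in C_c^\infty(E)$, \eqref{param} and (b) give
\[
\ell(P_1\varphi)=B(G_1P_1\varphi,v)=B(\varphi,v)=0 .
\]
By Lemma~\ref{Bony}, $\ell=0$ in $E$. Taking $v\in\Ec_2$ proves the claim when $u_2\in\Ec_2$. Now fix $u_1\in\Ec_1+G_1C_c^\infty(E)$ and repeat the argument in the second variable.
\end{proof}

Next we construct two phases adapted to $K$. This is the only place where the second part of Assumption~\ref{A1} is used. Analytic functions will be identified with their holomorphic extensions.

\begin{lemma}\label{phase}
Suppose that $K$ has a noncharacteristic exterior normal at $x_0$. There are analytic coordinates $x=(x_1,x')$ centred at $x_0$, and complex-valued analytic functions $\psi_1,\psi_2$, such that near $0$
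\begin{equation}\label{geom}
K\subset\{x_1\le-|x|^2/2\},\qquad\psi_2=\overline{\psi_1},\qquad\re\psi_1=x_1\quad\text{for real }x,
\end{equation}
and
\begin{equation}\label{eik}
X\psi_1\cdot X\psi_1=X\psi_2\cdot X\psi_2=0,\qquad X\psi_1\cdot X\psi_2\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose analytic coordinates in which the normal is $e_1=dx_1$. Then $K\subset\{x_1\le C|x|^2\}$ near $0$. After replacing $x_1$ by $x_1-(C+2)|x|^2$, we may assume that $K\subset\{x_1\le-|x|^2\}$ near $0$.

For covectors at $0$ put $p(\xi,\eta)=\sum_j\xi(X_j)\eta(X_j)$. On real covectors this form is nonnegative and has rank at least two, and $p(e_1,e_1)>0$. So there is a real $\xi$ with $p(e_1,\xi)=0$ and $p(\xi,\xi)=p(e_1,e_1)$. For $\zeta=e_1+\I\xi$ we have
\[
p(\zeta,\zeta)=0,\qquad p(\zeta,e_1)=p(e_1,e_1)\ne0,\qquad p(\zeta,\overline\zeta)=2p(e_1,e_1)\ne0 .
\]
By the first two relations, the equation $X\psi\cdot X\psi=0$ can be solved for $\p_1\psi$ near $(x,d\psi)=(0,\zeta)$. The Cauchy--Kovalevskaya theorem gives an analytic solution $\psi_1$ with
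\[
\psi_1(0,x')=\I\xi'\cdot x',\qquad d\psi_1(0)=\zeta .
\]
Let $\psi_2=\overline{\psi_1}$ at real points. Then \eqref{eik} holds near $0$.

The function $\re\psi_1$ vanishes on $\{x_1=0\}$, so $\re\psi_1=x_1(1+O(|x|))$. Taking $(\re\psi_1,x')$ as new coordinates gives \eqref{geom}.
\end{proof}

We now construct the special approximate solutions. The estimates and the truncation of the series are those usual for analytic symbols \cite{Sj}. The point is to solve two transport equations at once, with data on a submanifold containing the diagonal.

\begin{lemma}\label{two}
In the coordinates of Lemma~\ref{phase}, there are a ball $\omega\subset N$ centred at $0$ and a number $c>0$ with the following property. For every entire function $h$ on $\Cb^n$ and every $\tau\ge1$ there is $W\in C^\infty(\omega\times\omega)$ such that
\begin{align}
W(x,x)&=h(x)e^{2\tau x_1},\label{W1}\\
|\p^\alpha W(x,y)|&\le C_{h,\alpha}\tau^{|\alpha|}e^{\tau(x_1+y_1)},\label{W2}\\
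|\p^\alpha P_{1,x}W(x,y)|+|\p^\alpha P_{2,y}W(x,y)|&\le C_{h,\alpha}\tau^{|\alpha|}e^{\tau(x_1+y_1-c)}\label{W3}
\end{align}
for all multi-indices $\alpha$. Here $\omega$ and $c$ do not depend on $h$, and $C_{h,\alpha}$ does not depend on $\tau$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} We put the two conjugated operators in a normal form. By \eqref{eik},
\[
e^{-\tau\psi_j}P_je^{\tau\psi_j}=\tau\big(Y_j+(L\psi_j)\big)+P_j,\qquad Y_j=-2X\psi_j\cdot X .
\]
The holomorphic vector fields $Y_j$ satisfy
\begin{equation}\label{trans}
Y_1\psi_1=Y_2\psi_2=0,\qquad Y_1\psi_2=Y_2\psi_1\ne0 .
\end{equation}
In particular $Y_j(0)\ne0$. So there is a nowhere vanishing holomorphic $\beta_j$ near $0$ with $Y_j\beta_j+(L\psi_j)\beta_j=0$. With $R_j=\beta_j^{-1}P_j\beta_j$ we get
\begin{equation}\label{conj}
P_j(e^{\tau\psi_j}\beta_jw)=e^{\tau\psi_j}\beta_j(\tau Y_j+R_j)w .
\end{equation}

From now on $Y_1,R_1$ act in $x$ and $Y_2,R_2$ act in $y$, near the origin of $\Cb^n_x\times\Cb^n_y$. Each operator of the first pair commutes with each operator of the second. Consider
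\[
\Sigma=\{(x,y):\psi_1(x)=\psi_1(y),\ \psi_2(x)=\psi_2(y)\}.
\]
By \eqref{trans}, applying $Y_1,Y_2$ to the two defining functions gives an invertible $2\times2$ matrix. Thus $\Sigma$ is a complex submanifold of codimension two, and $Y_1,Y_2$ span a complement of its tangent space. Clearly $\Sigma$ contains the diagonal.

Flowing out from $\Sigma$ along the commuting fields, we obtain holomorphic coordinates $(t,z)\in\Cb^2\times\Cb^{2n-2}$ in which
\[
Y_j=\p_{t_j},\qquad\Sigma=\{t=0\}.
\]
Fix $0<r\le1$ so small that all these objects are holomorphic near the closure of the convex set $D=\{|t|+|z|<r\}$. Put $d=r-|t|-|z|$.

\textbf{Step 2:} We solve the transport equations. Let $A_0$ be independent of $t$ and equal to $h(x)/(\beta_1(x)\beta_2(y))$ on $\Sigma$, and let $A_{-1}=0$. For $k\ge1$ we define holomorphic functions $A_k$ on $D$ by
\begin{equation}\label{rec}
\p_{t_j}A_k=-R_jA_{k-1}\quad(j=1,2),\qquad A_k|_{t=0}=0 .
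\end{equation}
The two equations are compatible, because by induction
\[
\p_{t_2}R_1A_{k-1}=-R_1R_2A_{k-2}=-R_2R_1A_{k-2}=\p_{t_1}R_2A_{k-1}.
\]
Their solution is
\begin{equation}\label{radial}
A_k(t,z)=-\int_0^1\sum_{j=1}^2t_j\,(R_jA_{k-1})(st,z)\,ds .
\end{equation}

\textbf{Step 3:} We claim that, with $m_h=\sup_D|A_0|$ and a constant $C_0$ independent of $h$,
\begin{equation}\label{fact}
|A_k|\le m_hC_0^k\,k!\,d^{-k-1}\quad\text{in }D .
\end{equation}
This is clear for $k=0$. Let $k\ge1$ and suppose that $|A_{k-1}|\le m'd^{-k}$. On the polydisc of radius $d/(2n(k+1))$ about a point of $D$, the function $r-|t|-|z|$ is at least $dk/(k+1)$. So $|A_{k-1}|\le em'd^{-k}$ there. The $R_j$ have order two and bounded coefficients, and Cauchy's estimates give
\[
|R_jA_{k-1}|\le C(k+1)^2m'd^{-k-2},
\]
where $C$ depends only on $n$ and the $R_j$. By \eqref{radial},
\[
|A_k|\le2C(k+1)^2m'\int_0^{|t|}(r-s-|z|)^{-k-2}\,ds\le2C(k+1)m'd^{-k-1}.
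\]
Since $k+1\le2k$, this proves \eqref{fact} with $C_0=4C$.

\textbf{Step 4:} We truncate the series. Put $c=r/(2eC_0)$, $k_\tau=\lfloor c\tau\rfloor$, and
\[
A^\tau=\sum_{k=0}^{k_\tau}\tau^{-k}A_k,\qquad W=e^{\tau(\psi_1(x)+\psi_2(y))}\beta_1(x)\beta_2(y)A^\tau .
\]
The diagonal lies in $\Sigma$, where $A^\tau=A_0$. Together with $\psi_1+\psi_2=2x_1$, this gives \eqref{W1}.

On $\{d>r/2\}$, \eqref{fact} and $k!\le k^k$ give $\tau^{-k}|A_k|\le2r^{-1}m_he^{-k}$ for $k\le k_\tau$. So $A^\tau$ is bounded there uniformly in $\tau$, and $\tau^{-k_\tau}A_{k_\tau}=O(e^{-c\tau})$. By \eqref{rec},
\[
(\tau\p_{t_j}+R_j)A^\tau=\tau^{-k_\tau}R_jA_{k_\tau}.
\]
Choose a small real ball $\omega$ with $\overline\omega\times\overline\omega\subset\{d>r/2\}$. Then \eqref{W2} and \eqref{W3} follow from Cauchy's estimates, \eqref{conj} and \eqref{geom}.
\end{proof}

We can now prove the local result.

\begin{lemma}\label{local}
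If $K$ has a noncharacteristic exterior normal at $x_0$, then $F=0$ near $x_0$.
\end{lemma}

\begin{proof}
Take the coordinates, $\omega$ and $c$ from the last two lemmas, with \eqref{geom} valid in $\omega$. Choose $0<\delta\le c$ so small that the compact set
\[
K_\delta=\{x\in\R^n:-\delta\le x_1\le-|x|^2/2\}
\]
lies in $\omega$. Let $\chi\in C_c^\infty(\omega\cap\{x_1<\delta/8\})$ be equal to one near $K_\delta$. Let $\kappa(x_1)$ be smooth, equal to one for $x_1\le-\delta$ and to zero for $x_1\ge-3\delta/4$. By \eqref{geom}, the compact set $\supp d\chi\cap\{x_1\ge-\delta\}$ does not meet $K$. Therefore
\[
(1-\kappa)[P_j,\chi]w\in C_c^\infty(E)\qquad\text{for all }w\in C^\infty(\omega).
\]

Define the differential operators $S_j=\chi P_j+\kappa[P_j,\chi]$. For $w\in C^\infty(\omega)$,
\[
\chi w-G_jS_jw=\big(\chi w-G_jP_j(\chi w)\big)+G_j\big((1-\kappa)[P_j,\chi]w\big),
\]
and this belongs to $\Ec_j+G_jC_c^\infty(E)$. Lemma~\ref{Runge} gives
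\begin{equation}\label{orth}
B(\chi w_1-G_1S_1w_1,\ \chi w_2-G_2S_2w_2)=0,\qquad w_1,w_2\in C^\infty(\omega).
\end{equation}

By the Schwartz kernel theorem, the continuous bilinear forms $B(G_1\varphi_1,\varphi_2)$, $B(\varphi_1,G_2\varphi_2)$ and $B(G_1\varphi_1,G_2\varphi_2)$ on $C_c^\infty(\omega)$ are given by distributions $T_1,T_2,T_3$ on $\omega\times\omega$. In view of (a), equation \eqref{orth} says that
\begin{equation}\label{kernel}
\begin{split}
\langle F,\chi(x)^2W(x,x)\rangle={}&\langle T_1,\chi(y)S_{1,x}W\rangle+\langle T_2,\chi(x)S_{2,y}W\rangle\\
&-\langle T_3,S_{2,y}S_{1,x}W\rangle
\end{split}
\end{equation}
when $W(x,y)=w_1(x)w_2(y)$. Both sides are continuous in $W\in C^\infty(\omega\times\omega)$, and sums of such products are dense. So \eqref{kernel} holds for every smooth $W$.

Insert the function $W$ of Lemma~\ref{two}. On $\supp\chi\times\supp\chi$ we have $x_1,y_1<\delta/8$. There, up to powers of $\tau$, every derivative of $\chi P_{1,x}W$ is $O(e^{-3\delta\tau/4})$ by \eqref{W3}, and every derivative of $\kappa[P_{1,x},\chi]W$ is $O(e^{-5\delta\tau/8})$ by \eqref{W2}. The same holds in the variable $y$. The three test functions on the right of \eqref{kernel} are thus $O(e^{-\delta\tau/2})$ in every $C^l$ norm. They are supported in a fixed compact set, on which the $T_i$ have finite order. Using \eqref{W1} and writing $s=2\tau$, we obtain
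\begin{equation}\label{decay}
|\langle F,\chi^2h\,e^{sx_1}\rangle|\le C_he^{-\delta s/4},\qquad s\ge2 .
\end{equation}

Take $h=e^{-\I\eta\cdot x'}$ with $\eta\in\R^{n-1}$. Let $g_\eta$ be the compactly supported distribution on $\R$ given by $g_\eta(\varphi)=\langle F,\chi^2h\,\varphi(x_1)\rangle$. Its Laplace transform $\widehat g_\eta(s)=g_\eta(e^{s\,\cdot})$ is entire of exponential type and grows at most polynomially on the imaginary axis. For large $l$ the function
\[
(1+s)^{-l}e^{\delta s/4}\,\widehat g_\eta(s)
\]
is therefore bounded on the imaginary axis. By \eqref{decay} it is also bounded on the positive real axis. The Phragm\'en--Lindel\"of principle in the two quadrants shows that it is bounded for $\re s\ge0$. By the Paley--Wiener--Schwartz theorem, $\supp g_\eta\subset(-\infty,-\delta/4]$.

The number $\delta$ does not depend on $\eta$. Fourier inversion in $x'$ now gives $\chi^2F=0$ in $\{x_1>-\delta/4\}$. Since $\chi=1$ near $0$, the lemma follows.
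\end{proof}

\subsection{The distribution vanishes everywhere}\label{S33}

\begin{proof}[Proof of Proposition~\ref{main}]
Suppose that $K=N\setminus E$ is nonempty. It is a closed proper subset of the connected set $N$. By Lemma~\ref{Bony} it has a noncharacteristic exterior normal at some point $x_0$. A point with an exterior normal is not interior to $K$, so $x_0\in N\cap\p E$. By \eqref{bdry}, $x_0\in\supp F$. This contradicts Lemma~\ref{local}.
\end{proof}

\section{Application to inverse problems}\label{S4}

We prove Theorem~\ref{T4}. The solution of \eqref{NL} has not been shown to depend smoothly on the data, so we compare the two solutions directly by means of \eqref{diff}. Objects attached to $(\wt\gamma,\wt a)$ carry a tilde.

Fix a real $f\in C_c^\infty(U)$. For small $\ve>0$ let $u_\ve,\wt u_\ve$ be the solutions with data $\ve f$. Both are $O(\ve)$ in $H$ and in $L^\infty$. The two equations and the equality of the DN maps give
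\begin{equation}\label{DN}
\Nc(u_\ve;\phi)=\wt\Nc(\wt u_\ve;\phi)\qquad\text{for all }\phi\in C_c^\infty(U)+H_0 .
\end{equation}

\subsection{First order linearization}
Let $v_f\in\Ec_\Gamma(V)$ and $\wt v_f\in\Ec_\Gamma(\wt V)$ have data $f$. By Assumption~\ref{A2},
\[
|\Nc(u_\ve;\phi)-\Qc_V(u_\ve,\phi)|\le C\ve^2\|\phi\|_H .
\]
Taking $\phi=u_\ve-\ve v_f\in H_0$ and using \eqref{Sob}, we find
\begin{equation}\label{first}
\ve^{-1}u_\ve\to v_f\quad\text{in }H\text{ as }\ve\to0 .
\end{equation}
The same argument applies to $\wt u_\ve$. Hence \eqref{DN} gives $\Qc_V(v_f,\phi)=\Qc_{\wt V}(\wt v_f,\phi)$. Take $\phi=\wt v_g$ with $g\in C_c^\infty(U)$. Since $\wt v_f-v_f\in H_0$, the right side equals $\Qc_{\wt V}(v_f,\wt v_g)$. Thus
\[
\int_\Omega(V-\wt V)\,v_f\,\wt v_g=0 .
\]
By linearity this holds for complex $f,g$ as well. Theorem~\ref{T1} gives $V=\wt V$ in $\Omega$.

\subsection{Higher order linearization}
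Suppose that for some $k\ge1$ we have, uniformly for almost every $x$,
\begin{equation}\label{ind}
\gamma-\wt\gamma=z^kA(x)+O(|z|^{k+1}),\qquad a-\wt a=z^{k+1}b(x)+O(|z|^{k+2}).
\end{equation}
Here $A$ and $b$ are bounded, and $A$ is horizontal. By the previous subsection, \eqref{ind} holds for $k=1$. We show that $A=0$ and $b=0$. Taylor's formula then gives \eqref{ind} for $k+1$, with the next coefficients.

Put $w=\wt u_\ve-u_\ve\in H_0$ and
\[
D_\ve(\phi)=\Nc(u_\ve;\phi)-\wt\Nc(u_\ve;\phi).
\]
By \eqref{ind}, $|D_\ve(\phi)|\le C\ve^{k+1}\|\phi\|_H$. By \eqref{DN}, $D_\ve(\phi)=\wt\Nc(\wt u_\ve;\phi)-\wt\Nc(\wt u_\ve-w;\phi)$ for $\phi\in C_c^\infty(U)+H_0$. For such $\phi$, \eqref{diff} gives
\[
|D_\ve(\phi)-\Qc_V(w,\phi)|\le C\ve\|w\|_H\|\phi\|_H .
\]
The choice $\phi=w$ yields $\|w\|_H\le C\ve^{k+1}$. Next take $\phi=v_0\in\Ec_\Gamma(V)$. Then $\Qc_V(w,v_0)=0$, so $D_\ve(v_0)=O(\ve^{k+2})$.

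Divide by $\ve^{k+1}$ and let $\ve\to0$ along a sequence for which \eqref{first} also holds almost everywhere. The functions $\ve^{-1}u_\ve$ are uniformly bounded. So \eqref{ind} and dominated convergence give
\[
\int_\Omega\Big(\frac1{k+1}AXv_0\cdot X(v_f^{k+1})+b\,v_0v_f^{k+1}\Big)=0 .
\]
By polarization, $v_f^{k+1}$ may be replaced by a product $v_1\cdots v_{k+1}$ of real elements of $\Ec_\Gamma(V)$. Since $V$ is real, multilinearity allows complex elements too. As $k+1\ge2$, Theorem~\ref{T3} applies and gives $A=0$ and $b=0$. This completes the induction and the proof of Theorem~\ref{T4}.\qed

\end{document}
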